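\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Fill}{\mathrm{Fill}}

\title{Tight Bounds for the Online Santa Claus Problem in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Santa Claus problem, items of value at most $1$ arrive one at a time and are divided among $n$ agents so as to maximize the smallest total value of an agent. For random arrival order, Hajiaghayi, Khani, Panigrahi and Springer showed that an optimum of order $\log n/\e^2$ suffices for a competitive ratio of $1-\e$ and that order $\log n/\e$ is necessary. They left the gap open. We show that the threshold is $\Theta(\log n/\e^2)$ for every $n\ge2$, and we locate it within a factor $2+o(1)$ for fractional algorithms. A single greedy rule, which knows neither $\e$, nor the optimum, nor the number of items, has regret at most $4\sqrt{\opt\ln n}$, and this order is optimal. We then treat instances whose optimum is small. For every $k\ge1$, the best fractional competitive ratio on instances with $\opt\ge k$ is $\min\{1,4^k/n\}$ up to a factor $n^{o(1)}$. Thus a polynomial loss is unavoidable precisely until the optimum reaches $(1-o(1))\log_4 n$.
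\end{abstract}

\section{Introduction}

The egalitarian approach to fair division judges an allocation by its least satisfied agent. With additive valuations, the resulting optimization problem is known as the Santa Claus problem~\cite{BS}. There are $n$ agents and $m$ items, agent $i$ has value $v_{ij}\in[0,1]$ for item $j$, and the optimum is
\[
\opt=\max\Big\{\min_{i\in[n]}\sum_{j=1}^m v_{ij}x_{ij}\ \Big|\ \sum_{i=1}^n x_{ij}\le1\ \ \forall j\in[m],\quad x\in\{0,1\}^{nm}\Big\}.
\]
In the online problem, the values of an item are revealed when it arrives, and the item must be allocated at once. If an adversary controls the order, no algorithm guarantees more than $\opt/n$~\cite{KS,HKPS}. We therefore work in the following model.

\begin{definition}[Random-Order Input]
The $m$ value vectors are fixed arbitrarily in advance and are shown to the algorithm in a uniformly random order.
\end{definition}

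The main theorem of Hajiaghayi, Khani, Panigrahi and Springer~\cite{HKPS} gives a $(1-\e)$-competitive algorithm in this model when $\opt\ge\Omega(\log n/\e^2)$. Their algorithm is tuned to $\e$ and restarts after $m/2$ items. They also prove that $\opt\ge\Omega(\log n/\e)$ is necessary, and ask for the correct dependence on $\e$. We answer this question, and we also determine what can be achieved when the optimum is too small for their theorem to apply.

\subsection{Problem Definition}
Throughout, $n\ge2$. A \emph{fractional} algorithm chooses shares $x_{ij}\ge0$ with $\sum_i x_{ij}\le1$ when item $j$ arrives. An \emph{integral} algorithm uses only the shares $0$ and $1$. The \emph{load} $u_i$ of agent $i$ is the value she has received, and $\alg$ is the minimum final load. The \emph{regret} is $\opt-\Ex[\alg]$.

For an integer $k\ge1$, let $\rho(n,k)$ be the supremum, over fractional algorithms, of the worst ratio $\Ex[\alg]/\opt$ on instances with $n$ agents and $\opt\ge k$. Here the algorithm may be randomized and may know $n$, $m$ and $k$. The function $\rho$ is nondecreasing in $k$, and the threshold of interest is
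\[
K(n,\e)=\min\{k\ge1:\rho(n,k)\ge1-\e\}.
\]
Our bounds use the functions
\[
h(x)=(1+x)\ln(1+x)-x=\sum_{t\ge2}\frac{(-x)^t}{t(t-1)},\qquad H(x)=h(x)+h(-x).
\]
For $x\in[0,1]$ the series gives $h(-x)\ge x^2/2$, $H(x)\le2h(-x)$ and $x^2\le H(x)\le2x^2$. Moreover, $H$ is increasing, and $H(x)/x^2$ extends continuously to $[0,1]$ with value $1$ at $0$.

\subsection{Our Contributions}
We first show that the algorithm needs no restart and no tuning.

\begin{theorem}[Random Order: Algorithm]\label{thm:alg}
The following guarantees hold without knowledge of $m$.
\begin{itemize}
\item[(a)] For every $\e\in(0,1)$, a deterministic fractional algorithm is $(1-\e)$-competitive whenever $\opt\ge\ln n/h(-\e)$, and in particular whenever $\opt\ge2\ln n/\e^2$.
\item[(b)] A deterministic fractional algorithm that depends only on $n$ has regret at most $4\sqrt{\opt\ln n}$ on every instance. A randomized integral algorithm that depends only on $n$ has regret at most $6\sqrt{\opt\ln n}$.
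\end{itemize}
\end{theorem}

Our second result is a matching lower bound, which resolves the question of~\cite{HKPS}.

\begin{theorem}[Random Order: Impossibility Result]\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(a)] There is an absolute constant $c>0$ such that, for all integers $n\ge2$ and $k\ge1$, every algorithm has regret at least $c\min\{k,\sqrt{k\ln n}\}$ on some instance with values in $\{0,1\}$ and $\opt=k$.
\item[(b)] Fix $\e_0<1$. As $n\to\infty$, uniformly for $\e\in(0,\e_0]$, we have $K(n,\e)\ge(1-o(1))\ln n/H(\e)$.
\end{itemize}
Consequently, $K(n,\e)=\Theta(\log n/\e^2)$ for all $n\ge2$ and $\e\in(0,1/2]$. The same holds for integral algorithms.
\end{theorem}

Since $H(\e)\le2h(-\e)$, the two theorems determine $K(n,\e)$ within a factor $2+o(1)$. They do not determine the order of the ratio when $k\le\ln n$. A different algorithm covers this range.

\begin{theorem}[Random Order: Every Value of the Optimum]\label{thm:all}
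For all integers $n\ge3$ and $k\ge1$,
\[
e^{-O(\sqrt{\ln n\ln\ln n})}\cdot\min\Big\{1,\frac{4^k}{n}\Big\}\ \le\ \rho(n,k)\ \le\ O(\ln n)\cdot\min\Big\{1,\frac{4^k}{n}\Big\}.
\]
\end{theorem}

The algorithm behind Theorem~\ref{thm:all} uses $m$ and $k$, and we make no claim about its running time. Table~\ref{tab} compares our results with the earlier bounds.

\begin{table}[ht]
\centering
\caption{The Santa Claus problem in random order}\label{tab}
\begin{tabular}{lcc}
\toprule
 & Hajiaghayi et al.~\cite{HKPS} & This paper\\
\midrule
$\opt$ sufficient for ratio $1-\e$ & $O(\log n/\e^2)$, $m$ known & $2\ln n/\e^2$, $m$ unknown\\
$\opt$ necessary for ratio $1-\e$ & $\Omega(\log n/\e)$ & $\Omega(\log n/\e^2)$\\
Best ratio for $\opt\ge k$, any $k$ & --- & $n^{\pm o(1)}\min\{1,4^k/n\}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}
Offline, Bez\'akov\'a and Dani~\cite{BD} gave an algorithm that loses at most the largest value of a single item. Multiplicative approximations were studied by Bansal and Sviridenko~\cite{BS} and by Chakrabarty, Chuzhoy and Khanna~\cite{CCK}, among others. Our impossibility results do not depend on computational hardness.

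\paragraph{Online Assignment.}
The analysis in~\cite{HKPS} adapts Molinaro's greedy algorithm with restart for load balancing~\cite{Mol}, which is related to the learning-based methods of~\cite{AD,GuM}. For i.i.d.\ arrivals, exponential potentials were used by Devanur, Jain, Sivan and Wilkens~\cite{DJSW}, and for the max-min objective with unknown $m$ by Kawase and Sumita~\cite{KS}. We remove the restart by comparing runs with and without one item. This device comes from online matching~\cite{KVV,GoM}, and a monotonicity property of water-filling is also used by Niazadeh and Kleinberg~\cite{NK}. In Section~\ref{sec:small} we allocate a new item by consulting a solution on the items seen so far, an idea used for packing problems by Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV}.

\paragraph{Lower Bounds.}
A square-root loss is known to be necessary for the multiple-choice secretary problem~\cite{Kle}. Agrawal, Wang and Ye~\cite{AWY} proved that random-order packing with $n$ constraints requires capacities $\Omega(\log n/\e^2)$. In their instances one decision consumes many resources, whereas a share of an item here benefits just one agent. Our instances instead extend the construction with public and private items from~\cite{HKPS}. For the min-max objective in random order, see Im et al.~\cite{IKLPP}. For recent bounds on realized fairness under adversarial order, see Cohen, Teh and Wooldridge~\cite{CTW}.

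\section{Online Algorithm in the Random Order Model}\label{sec:alg}

Call a twice continuously differentiable function $\psi:[0,\infty)\to(0,\infty)$ \emph{admissible} if $\psi'<0$, $\psi''>0$, and $r=-\psi''/\psi'$ is nonincreasing. Algorithm~\ref{alg:greedy} greedily decreases the potential $\sum_i\psi(u_i)$. For $\psi(u)=e^{-\lambda u}$ it is the algorithm of~\cite{HKPS} with the restart deleted.

\begin{algorithm}[ht]
\SetAlgoNoLine
\KwIn{an admissible function $\psi$}
Set $u_i=0$ for all $i$\;
\For{each arriving item $j$}{
Choose shares $x_{ij}\ge0$ with $\sum_i x_{ij}=1$ that minimize $\sum_i\psi(u_i+v_{ij}x_{ij})$\;
Increase each $u_i$ by $v_{ij}x_{ij}$\;
}
\caption{\textsc{Potential Greedy}}\label{alg:greedy}
\end{algorithm}

\subsection{Algorithm Analysis}
By strict convexity, the new loads are determined by the old loads and the item. The following property of this update is proved in Appendix~\ref{app}.

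\begin{lemma}\label{lem:mono}
Suppose that the same item takes the load vectors $u$ and $w$ to $u^+$ and $w^+$. If $u\le w$ coordinatewise, then $u^+\le w^+$.
\end{lemma}

Hence deleting an item from the input can only lower the loads. This makes the correlations of the random order work in our favor.

For the analysis, give the items independent uniform arrival times in $[0,1]$. Let $u(t)$ be the load vector at time $t$, and define $U(t)$ by
\[
\psi(U(t))=\frac1n\sum_i\Ex\,\psi(u_i(t)).
\]
The right side is a polynomial in $t$, so $U$ is continuously differentiable, and $U(0)=0$.

\begin{lemma}\label{lem:ode}
We have $\psi(\Ex[\alg])\le n\,\psi(U(1))$ and
\[
U'(t)\ge\opt\cdot\frac{1-e^{-r(U(t))}}{r(U(t))}.
\]
\end{lemma}
\begin{proof}
The first claim follows from Jensen's inequality and $\psi(\alg)\le\sum_i\psi(u_i(1))$.

For the second, let $g(y)=\psi(y)-\psi(y+1)$, which is positive and decreasing. Let $D_j(u)$ be the decrease in potential when item $j$ is processed at loads $u$. Comparing the greedy choice with an optimal allocation $\bar x$ and using convexity, we get
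\[
D_j(u)\ge\sum_i\big(\psi(u_i)-\psi(u_i+v_{ij}\bar x_{ij})\big)\ge\sum_i v_{ij}\bar x_{ij}\,g(u_i).
\]
Let $u^{-j}(t)$ be the load vector in the run without item $j$. This process is independent of the arrival time of $j$, and it gives the loads that $j$ meets if it arrives at time $t$. By Lemma~\ref{lem:mono}, $u^{-j}(t)\le u(t)$. Therefore
\[
-\frac{d}{dt}\sum_i\Ex\,\psi(u_i(t))=\sum_j\Ex\,D_j(u^{-j}(t))\ge\sum_{i,j}v_{ij}\bar x_{ij}\,\Ex\,g(u_i(t))\ge\opt\sum_i\Ex\,g(u_i(t)).
\]
The derivative of $g\circ\psi^{-1}$ at $\psi(y)$ is $1-\exp(-\int_y^{y+1}r)$. It is nonincreasing in $y$, so $g\circ\psi^{-1}$ is convex. Jensen's inequality now gives $|\psi'(U)|\,U'\ge\opt\cdot g(U)$. Finally,
\[
g(U)=\int_0^1|\psi'(U+y)|\,dy\ge|\psi'(U)|\int_0^1e^{-r(U)y}\,dy.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}, fractional algorithms]
For (a), take $\psi(u)=e^{-\lambda u}$ with $\lambda=-\ln(1-\e)$. Then $r=\lambda$, and Lemma~\ref{lem:ode} gives
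\[
\Ex[\alg]\ge\frac{\e\cdot\opt-\ln n}{\lambda}.
\]
Since $\e-\lambda(1-\e)=h(-\e)$, this is at least $(1-\e)\opt$ when $\opt\cdot h(-\e)\ge\ln n$.

For (b), put $\sigma=\sqrt{\ln n}$ and take $\psi(u)=\exp(-2\sigma\sqrt{u+1})$. This function is admissible, with
\[
r(u)=\frac{\sigma}{\sqrt{u+1}}+\frac1{2(u+1)}.
\]
We may assume $\opt\ge16\sigma^2$, as the claim is trivial otherwise. Since $(1-e^{-r})/r\ge1/(1+r)$, integrating Lemma~\ref{lem:ode} yields
\[
\opt\le U(1)+\int_0^{U(1)}r(y)\,dy\le U(1)+(2\sigma+\tfrac12)\sqrt{U(1)}.
\]
Thus $V=\min\{U(1),\opt\}$ is at least $\opt-(2\sigma+\frac12)\sqrt{\opt}$. The inequality $\psi(\Ex[\alg])\le n\psi(V)$ reads $\sqrt{\Ex[\alg]+1}\ge\sqrt{V+1}-\sigma/2$, so $\Ex[\alg]\ge V-\sigma\sqrt{V+1}$. The regret is therefore at most
\[
(2\sigma+\tfrac12)\sqrt{\opt}+\sigma\sqrt{\opt+1}\le4\sigma\sqrt{\opt},
\]
where we used $\sigma>0.8$ and $\opt>11$.
\end{proof}

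\subsection{Online Rounding Algorithm}
As in~\cite{HKPS}, we simulate the fractional algorithm and give item $j$ to agent $i$ with probability $x_{ij}$, independently across items.

\begin{proof}[Proof of Theorem~\ref{thm:alg}, integral algorithm]
Condition on the order, and let $u_i$ and $\hat u_i$ be the final fractional and rounded loads. For $\lambda>0$, independence gives
\[
\Ex\,e^{-\lambda\hat u_i}=\prod_j\big(1-x_{ij}(1-e^{-\lambda v_{ij}})\big)\le e^{-(1-e^{-\lambda})u_i}.
\]
Sum over $i$, apply Jensen's inequality, and average over the order. This gives
\[
\Ex\min_i\hat u_i\ge(1-\lambda/2)\,\Ex\min_i u_i-\frac{\ln n}{\lambda}.
\]
We may assume $\opt\ge36\ln n$. With $\lambda=\sqrt{2\ln n/\opt}$, which occurs only in the analysis, the regret is at most $(4+\sqrt2)\sqrt{\opt\ln n}$.
\end{proof}

\section{Random Order Lower Bound}\label{sec:lower}

We hide an agent who is short of private items among agents who are not, and we make many independent copies of this group. In some copy, the items of the hidden agent come unusually early while those of several other agents come unusually late. The algorithm then helps the wrong agents.

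Fix positive integers $k,G,N$ with $GN\le n$, and an integer $d$ with $0\le d\le k$. Form $G$ disjoint groups of $N$ agents. In each group, choose one \emph{special} agent uniformly and independently. Each special agent has $k-d$ private items, and every other agent, in a group or not, has $k$. A private item has value $1$ to its agent. Each group also has $d$ public items, which have value $1$ to all its members. All remaining values are $0$. Thus $m=nk$, $\opt=k$ and $\alg\le k$. A bound on $\Ex[\alg]$ for this random instance implies the same bound for some fixed instance.

\begin{lemma}\label{lem:gadget}
Let $R\ge2$ be an integer, let $x,y\ge0$, and set
\begin{gather*}
\alpha=\Pr[\Bin(k-d,\tfrac12)\ge x]\cdot\Pr[\Bin(d,\tfrac12)\ge y],\\
\beta=\Pr[\Bin(k,\tfrac12)\le x],\qquad\gamma=\Pr[\Bin(N-1,\beta)\ge2R-3].
\end{gather*}
Every algorithm satisfies $\Pr[\alg>k-(1-1/R)y]\le e^{-G\alpha\gamma/2}$.
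\end{lemma}
\begin{proof}
Give the items independent uniform arrival times, and call an item \emph{early} if it arrives by time $1/2$. Let $X_i$ count the early private items of agent $i$, and let $Y_g$ count the early public items of group $g$. Sort each group by increasing $X_i$, breaking ties by independent uniform labels.

Condition on the sequence of early value vectors, the labels and the algorithm's random bits. This fixes the allocation of the early items. Given the counts, the order of the early value vectors says nothing about the special agents. Hence the special agents are still independent across groups. Within a group, agent $i$ is special with probability proportional to $\binom{k-d}{X_i}/\binom{k}{X_i}$, which is nonincreasing in $X_i$. So the first $R-1$ agents are the most likely ones. Let $q_g$ be the conditional probability that the special agent of group $g$ is not among them.

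Call group $g$ \emph{bad} if $Y_g\ge y$ and its special agent receives at most $Y_g/R$ from the early public items. That agent then ends with load at most $k-(1-1/R)y$. At most $R-1$ agents receive more than $Y_g/R$ from these items, so the group is bad with conditional probability at least $q_g\mathbf1[Y_g\ge y]$. This quantity depends only on the counts and labels in group $g$, which are independent across groups. Consequently,
\[
\Pr[\text{no group is bad}]\le\prod_g\big(1-\Ex\big[q_g\mathbf1[Y_g\ge y]\big]\big).
\]
Each expectation is the probability that $Y_g\ge y$ and the special agent is not among the first $R-1$. With probability $\alpha\gamma$, we have $Y_g\ge y$, the special agent has count at least $x$, and some $2R-3$ other members have counts at most $x$. Given such counts, with probability $1/2$ at least $R-1$ of these $2R-3$ agents have smaller labels than the special agent, and so precede her. Thus each expectation is at least $\alpha\gamma/2$.
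\end{proof}

To apply the lemma we need a lower bound on binomial tails. Let $\Phi$ be the standard normal distribution function. We use the following special case of a theorem of Zubkov and Serov.

\begin{lemma}[\cite{ZS}]
For integers $t\ge1$ and $0\le z\le t/2$,
\[
\Pr[\Bin(t,\tfrac12)\le z]\ge\Phi\big(-\sqrt{tH(1-2z/t)}\big).
\]
\end{lemma}

Take $z=\lceil(1-\eta)t/2\rceil$, and note that the probability is at least $1/2$ if $z\ge t/2$. With the standard bound $\Phi(-s)\ge e^{-s^2/2}/(3+3s)$ for $s\ge0$, we obtain, for all integers $t\ge0$ and all $\eta\in[0,1]$,
\begin{equation}\label{eq:tail}
\Pr\big[\Bin(t,\tfrac12)\ge\tfrac{1+\eta}2t-1\big]=\Pr\big[\Bin(t,\tfrac12)\le\tfrac{1-\eta}2t+1\big]\ge\frac{e^{-tH(\eta)/2}}{3+3\sqrt{tH(\eta)}}.
\end{equation}

\begin{lemma}\label{lem:large}
For every $\delta\in(0,1)$ there is $n_0(\delta)$ with the following property. If $n\ge n_0(\delta)$, $\eta\in(0,1]$ and $kH(\eta)\le(1-\delta)\ln n$, then every algorithm has regret at least $(1-\delta)(\eta k-4)$ on one of the instances above.
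\end{lemma}
\begin{proof}
Assume $\eta k>4$. Choose $G=N=\lfloor\sqrt n\rfloor$, $R=\lceil2/\delta\rceil$, and
\[
d=k-\Big\lceil\frac{(1-\eta)k+4}{1+\eta}\Big\rceil,\qquad x=\frac{1-\eta}2k+1,\qquad y=\eta k-4.
\]
Then $0\le d\le k$, $x\le\frac{1+\eta}2(k-d)-1$ and $y\le\frac{1+\eta}2d-1$. By~\eqref{eq:tail}, both $\alpha$ and $\beta$ are at least $n^{-(1-\delta)/2}/(3+3\sqrt{\ln n})^2$. Hence $G\alpha\to\infty$, $N\beta\to\infty$ and $\gamma\to1$, uniformly in $k$ and $\eta$. By Lemma~\ref{lem:gadget}, the regret is at least $(1-o(1))(1-\delta/2)y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) First take $G=1$, $N=R=2$, $d=\lceil\sqrt k\rceil$, $x=(k-d)/2$ and $y=d/2$. Then $\alpha\ge1/4$. Also $\gamma=\beta$ is positive for every $k$ and tends to $\Phi(-1)$, so it is bounded away from $0$. Lemma~\ref{lem:gadget} gives regret $\Omega(\sqrt k)$ for all $n\ge2$.

Now let $\eta=\min\{1,\frac12\sqrt{\ln n/k}\}$. It suffices to prove regret $\Omega(\eta k)$. If $n<n_0(1/2)$ or $\eta k<8$, the bound just proved does this. Otherwise Lemma~\ref{lem:large} with $\delta=1/2$ gives regret at least $\eta k/4$.

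(b) Fix $\delta\in(0,1/2)$ with $(1+3\delta)\e_0\le1$. Put $\eta=(1+3\delta)\e$ and $k=\lfloor(1-\delta)\ln n/H(\eta)\rfloor$. Since $H(\eta)\le2\eta^2$, we have $\eta k\to\infty$ uniformly in $\e$. As $(1-\delta)(1+3\delta)>1$, the bound in Lemma~\ref{lem:large} exceeds $\e k$ for large $n$. So $K(n,\e)\ge k+1\ge(1-\delta)\ln n/H(\eta)$. Finally, $H(\eta)/H(\e)\to1$ uniformly as $\delta\to0$, because $H(x)/x^2$ is continuous and positive on $[0,1]$.

For the last assertion, part (a) gives $K(n,\e)\ge c^2\ln n/\e^2$ when $\e<c$. For $c\le\e\le1/2$, use part (b) if $n$ is large and $K\ge1$ otherwise. Theorem~\ref{thm:alg} gives the upper bounds.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
We may assume that $n/(4^k\ln n)$ exceeds a large constant. Take $d=y=k$ and $x=0$, so that $\alpha=\beta=2^{-k}$. Let $G=\lceil2^{k+2}\ln n\rceil$, $N=\lfloor n/G\rfloor$ and $R=\lfloor N/2^{k+2}\rfloor\ge2$. The mean of $\Bin(N-1,\beta)$ is at least $4R-1$, so $\gamma\ge1/2$. By Lemma~\ref{lem:gadget}, $\alg\le k/R$ with probability at least $1-1/n$. Therefore $\rho(n,k)\le1/R+1/n=O(4^k\ln n/n)$.
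\end{proof}

\section{Online Algorithm for a Small Optimum}\label{sec:small}

The factor $4^k$ above is the cost of two events: the $k$ items of one agent are all early, and those of a competitor are all late. We now show that no instance is substantially harder. We start with binary values, and say that $i$ \emph{likes} $j$ if $v_{ij}=1$.

\begin{theorem}\label{thm:binary}
For every $k\ge1$ there is a randomized fractional algorithm that, on every binary instance with $\opt\ge k$, achieves $\alg\ge\tau$ with probability at least $1/2$, where
\[
\tau=e^{-O(\sqrt{k\ln(2k)})}\min\{1,4^k/n\}\le1.
\]
It gives shares of an item only to agents who like it.
\end{theorem}

The algorithm \emph{offers} each item to a limited number of agents who like it, and splits it equally among them. It is enough that every agent gets one offer.

We use a routine $\Fill(C,S,b,d)$, where $C$ is a set of agents and $S$ is a set of items with distinct real \emph{keys}. An agent of $C$ is \emph{open} until she has been assigned $d$ items. The routine scans $S$ by increasing key. It assigns each item to the first $b$ open agents who like it, in order of index, or to all of them if there are fewer. An agent is \emph{open at} $\kappa$ if she is open after the items with keys below $\kappa$ have been scanned.

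Set
\begin{gather*}
Q=2k+3,\qquad L=2\big\lceil\sqrt{k/\ln Q}\,\big\rceil,\qquad B=\lceil(k+1)e^{2k/L}\rceil,\\
\Delta=BL^2Q^L,\qquad M=\big\lceil BL^2Q^{2L}\max\{1,n4^{-k}\}\big\rceil.
\end{gather*}
Note that $B\le\Delta\le M/3$. The algorithm draws $m$ independent uniform pairs from $[L]\times[0,1]$, sorts them lexicographically, and attaches them to the items in order of arrival. The two entries are the \emph{phase} and the \emph{key} of the item. Because the order is uniformly random, the pairs attached to the items are independent and uniform.

At the start of phase $\ell$, the agents still under consideration are partitioned into classes $C_a$, indexed by $a\in\{0,\dots,k\}^{\ell-1}$. Initially there is one class, containing everyone. Algorithm~\ref{alg:replay} describes a phase. The replay makes no offers, and the three steps that do can be carried out online.

\begin{algorithm}[ht]
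\SetAlgoNoLine
Let $S_{<\ell}$ and $S_\ell$ be the items of earlier phases and of phase $\ell$\;
\For{all $a\in\{0,\dots,k\}^{\ell-1}$ in parallel}{
\emph{Replay:} compute $\Fill(C_a,S_{<\ell},B,k)$\;
\emph{Probe:} offer each $j\in S_\ell$ to the first $M$ agents of $C_a$ (all, if fewer) who like it and are open at its key in the replay\;
\emph{Narrow run:} make the offers given by $\Fill(C_a,S_\ell,B,1)$\;
\emph{Wide run:} make the offers given by $\Fill(C_a,S_\ell,M,1)$\;
For $0\le t\le k$, let $C_{(a,t)}$ consist of the agents of $C_a$ who were assigned exactly $t$ items in the replay and none in the narrow run\;
}
\caption{\textsc{Replay and Offer}, phase $\ell$}\label{alg:replay}
\end{algorithm}

\subsection{Algorithm Analysis}
Fix disjoint sets $O_1,\dots,O_n$ of $k$ items each, such that $i$ likes every item of $O_i$. We say that $i$ \emph{owns} these items. The analysis combines two effects. An agent who gets few items in the replay usually has many items still to come, so few such agents remain after the phase. An agent who gets many items in the replay is unlikely to have missed all of them, since each could just as well have arrived later. Our first lemma quantifies the former effect.

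\begin{lemma}\label{lem:size}
For $\ell<L$, $a\in\{0,\dots,k\}^{\ell-1}$ and $0\le t\le k$,
\[
\Ex|C_{(a,t)}|\le\Big(\Big(1-\frac1{L-\ell+1}\Big)^{k-t}+\frac{k+1}B\Big)\Ex|C_a|.
\]
\end{lemma}
\begin{proof}
Condition on the earlier phases, which determine $C_a$. Call an item \emph{full} if the replay or the narrow run on $C_a$ assigns it to $B$ agents. At most $(k+1)|C_a|/B$ items are full, so at most that many agents own a full item.

Suppose that $i\in C_{(a,t)}$ owns no full item. She is open throughout the narrow run, so $O_i\cap S_\ell=\emptyset$. Also $|O_i\cap S_{<\ell}|\le t$: this is trivial for $t=k$, and for $t<k$ she is open throughout the replay. The second condition is decided by the earlier phases. When it holds, at least $k-t$ items of $O_i$ remain, and each independently has phase $\ell$ with probability $1/(L-\ell+1)$. Summing over $i\in C_a$ proves the lemma.
\end{proof}

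For the latter effect we will move a few items to later phases. The next lemma, proved in Appendix~\ref{app}, says that this disturbs few agents.

\begin{lemma}\label{lem:stable}
Fix the keys, and change the phases of at most $kL$ items. Then for every index $a$ and every $\kappa$, the set of agents open at $\kappa$ in the replay on $C_a$ changes in at most $\Delta$ elements. The same holds for the wide run on $C_a$, provided that the items with keys below $\kappa$ in that run are unchanged.
\end{lemma}

The following lemma is the main step. Its proof is a switching argument, which maps each bad outcome to many other outcomes and bounds the number of preimages. For $s\in[L]$ and $a\in\{0,\dots,k\}^{s-1}$, put
\[
\omega(a)=\Big(\frac sL\Big)^{k-1}\prod_{\ell<s}\Big(1-\frac1\ell\Big)^{a_\ell},\qquad\text{where }0^0=1.
\]

\begin{lemma}\label{lem:switch}
Fix $s$ and $a$ as above, an agent $i$, and an item $j\in O_i$. Let $F$ be the event that $i$ never gets an offer, $i\in C_a$, no item of $O_i$ has phase greater than $s$, and $j$ is the first item of $O_i$ in phase $s$. Let $W_{j,a}$ be the event that $j$ has phase $s$ and the wide run on $C_a$ assigns it to at least $M/2$ agents. Then
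\[
\Pr[F]\le(k+1)^L\,\omega(a)\Pr[W_{j,a}].
\]
\end{lemma}
\begin{proof}
The replay in phase $1$ is empty, so $F$ is impossible if $s>1$ and $a_1>0$. We may thus assume $\omega(a)>0$. Condition on the keys. Generate the phases from independent bits $\xi_{e,\ell}$, one for each item $e$ and each \emph{column} $\ell\in[L]$, with $\Pr[\xi_{e,\ell}=1]=1/\ell$. The phase of $e$ is the largest $\ell$ with $\xi_{e,\ell}=1$. It is uniform because $\prod_{\ell=t+1}^L(1-1/\ell)=t/L$.

For $\xi\in F$, let $Z(\xi)$ consist of the following positions $(e,\ell)$:
\begin{itemize}
\item those where $\ell<s$ and $e$ is one of the $a_\ell$ items assigned to $i$ in the replay of phase $\ell$;
\item those where $\ell>s$ and $e\in O_i\setminus\{j\}$.
\end{itemize}
In both cases the phase of $e$ is less than $\ell$, so $\xi_{e,\ell}=0$. For $T\subseteq Z(\xi)$, obtain $\xi^T$ by setting the bits in $T$ to $1$. This changes the phases of at most $kL$ items, and
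\begin{equation}\label{eq:mass}
\sum_{T\subseteq Z(\xi)}\Pr[\xi^T]=\Pr[\xi]\prod_{(e,\ell)\in Z(\xi)}\Big(1-\frac1\ell\Big)^{-1}=\frac{\Pr[\xi]}{\omega(a)}.
\end{equation}

\emph{Step 1: $\xi^T\in W_{j,a}$.} Under $\xi$, agent $i$ is open throughout the wide run on $C_a$ but is not assigned $j$. So at least $M$ agents who like $j$ are open at its key. In passing to $\xi^T$, no item enters phase $s$. The only items that can leave it belong to $O_i\setminus\{j\}$, and they have larger keys than $j$. By Lemma~\ref{lem:stable}, at least $M-\Delta\ge M/2$ agents who like $j$ are still open at its key.

\emph{Step 2: each outcome equals $\xi^T$ for at most $(k+1)^L$ pairs $(\xi,T)$.} For $\ell<s$, let $t_\ell\in\{0,\dots,k\}$ be the number of positions of $T$ in column $\ell$. We recover $\xi$, and hence $T$, from $\xi^T$ and these numbers, working from the last column to the first. In columns $\ell>s$, reset the bits of $O_i\setminus\{j\}$ to $0$. Column $s$ is unchanged.

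Now let $\ell<s$, and suppose that the later columns of $\xi$ are known. For any outcome $\zeta$ and any item $e$, let $f(e;\zeta)$ count the agents of index less than $i$ who like $e$ and are open at its key in the replay on $C_{(a_1,\dots,a_{\ell-1})}$ under $\zeta$. By Lemma~\ref{lem:stable}, $|f(e;\xi)-f(e;\xi^T)|\le\Delta$. Call $e$ a \emph{candidate} if
\[
i\text{ likes }e,\qquad\xi_{e,\ell'}=0\text{ for all }\ell'>\ell,\qquad\xi^T_{e,\ell}=1,\qquad f(e;\xi^T)<B+\Delta.
\]
The candidates are determined by what we know.

If $(e,\ell)\in T$, then the replay under $\xi$ assigned $e$ to $i$. Hence $f(e;\xi)<B$, and $e$ is a candidate. Any other candidate $e$ has phase $\ell$ under $\xi$, and $f(e;\xi)<B+2\Delta\le M$. Since the probe under $\xi$ did not offer $e$ to $i$, she was no longer open at its key in the replay. That key therefore exceeds the keys of all items assigned to $i$ in this replay. It follows that the items changed in column $\ell$ are exactly the $t_\ell$ candidates with the smallest keys. This recovers column $\ell$.

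Summing~\eqref{eq:mass} over $\xi\in F$ and applying the two steps gives $\Pr[F]/\omega(a)\le(k+1)^L\Pr[W_{j,a}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $X$ be the number of agents who get no offer. Such an agent belongs to a class in every phase, so the event $F$ of Lemma~\ref{lem:switch} holds for some $s$, $a$ and $j$. The wide run assigns at most one item to each agent, so $W_{j,a}$ holds for at most $2|C_a|/M$ items $j$. Since each item has at most one owner,
\begin{equation}\label{eq:fail}
\Ex X\le\frac{2(k+1)^L}M\sum_{s=1}^L\ \sum_{a\in\{0,\dots,k\}^{s-1}}\omega(a)\,\Ex|C_a|.
\end{equation}
Let $\pi_\ell=1-1/\max\{\ell,L-\ell+1\}$. As $L$ is even, $\pi_\ell\ge L/(L+2)\ge e^{-2/L}$, and so $(k+1)/B\le\pi_\ell^k$. Hence
\[
\Big(1-\frac1\ell\Big)^{a_\ell}\Big(\Big(1-\frac1{L-\ell+1}\Big)^{k-a_\ell}+\frac{k+1}B\Big)\le2\pi_\ell^k.
\]
The product $\prod_{\ell\le s}\pi_\ell$ telescopes to $1-s/L$ if $s\le L/2$, and to $L/(4s)$ otherwise. In both cases,
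\[
\frac sL\prod_{\ell\le s}\pi_\ell\le\frac14.
\]
Combining these bounds with Lemma~\ref{lem:size}, we get
\[
\omega(a)\,\Ex|C_a|\le n2^L\Big(\frac sL\Big)^{k-1}\prod_{\ell<s}\pi_\ell^k\le n2^LLe^{2k/L}4^{-k}\le2^LLB\cdot n4^{-k}.
\]
The double sum in~\eqref{eq:fail} has at most $(k+1)^L$ terms, and $2^{L+2}(k+1)^{2L}\le Q^{2L}$. By the choice of $M$, we conclude that $\Ex X\le1/2$.

So with probability at least $1/2$ every agent gets an offer. An item is offered to at most $3M(k+1)^L$ agents, so every offer is worth at least $\tau=1/(3M(k+1)^L)$. This has the stated form because $k/L+L\ln Q=O(\sqrt{k\ln(2k)})$.
\end{proof}

\subsection{From Binary to General Values}
We round the values of each item against one random threshold, and then average the behavior of the binary algorithm over the thresholds.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Splitting every item equally gives $\rho(n,k)\ge1/n$, so we may assume that $n$ is large. Since $\rho$ is monotone in $k$, we may also assume $k\le\lceil\log_4n\rceil$.

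Put $\Lambda=8\ln(2n)$ and $\hat v_{ij}=\min\{1,\Lambda v_{ij}\}$. Draw independent uniform thresholds $\theta_j\in(0,1]$, and let $i$ like $j$ if $\hat v_{ij}\ge\theta_j$. Consider the bundle of agent $i$ in an optimal integral allocation. If it contains $k$ items with $\hat v_{ij}=1$, she likes all of those. Otherwise its items with $\hat v_{ij}<1$ have total value at least $1$, so she likes at least $\Lambda$ of them in expectation. By the Chernoff bound, she likes at least $\Lambda/2\ge k$ of them except with probability $e^{-\Lambda/8}=1/(2n)$. The binary instance thus has optimum at least $k$ with probability at least $1/2$.

Let $z_{ij}$ be the shares chosen on this instance by the algorithm of Theorem~\ref{thm:binary}. Let $\bar z_{ij}$ be their expectations given the arrival order. These are determined when $j$ arrives, and $\bar z_{ij}\le\hat v_{ij}$. By concavity,
\begin{equation}\label{eq:avg}
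\Ex\min\Big\{1,\min_i\sum_j\bar z_{ij}\Big\}\ge\Ex\min\Big\{1,\min_i\sum_jz_{ij}\Big\}\ge\frac\tau4.
\end{equation}

Call agent $i$ \emph{settled at} $j$ if the sum of $\hat v_{ie}$ over the items $e$ up to and including $j$ exceeds $n$. Let $\mu_j$ be the largest $\hat v_{ij}$ among the agents not settled at $j$, or $0$ if there are none. Then $\sum_j\mu_j\le n^2$. Let $I_j$ be the set of agents not settled at $j$ with $\hat v_{ij}>\mu_j/n^4$. Since $\sum_iz_{ij}\le1$, and $z_{ij}>0$ requires $\hat v_{ij}\ge\theta_j$,
\[
\sum_{i\in I_j}\frac{\bar z_{ij}}{\hat v_{ij}}\le\int_0^{\mu_j}\frac{d\theta}{\max\{\theta,\mu_j/n^4\}}\le1+4\ln n.
\]
Our algorithm takes the average of three feasible allocations of item $j$:
\begin{enumerate}
\item the equal split among all agents;
\item the share $\bar z_{ij}/((1+4\ln n)\hat v_{ij})$ for each $i\in I_j$;
\item the allocation of a separate run of the algorithm of Theorem~\ref{thm:alg}(a) with $\e=1/2$.
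\end{enumerate}
If $\opt\ge8\ln n$, the third allocation gives $\Ex[\alg]\ge\opt/6$. Suppose that $\opt<8\ln n$, and measure value by $\hat v$. An agent who is ever settled gets at least $1$ in the first allocation. For any other agent $i$, the items with $i\notin I_j$ contribute at most $\sum_j\mu_j/n^4\le n^{-2}$ to $\sum_j\bar z_{ij}$. She therefore gets at least $(\sum_j\bar z_{ij}-n^{-2})/(1+4\ln n)$ in the second allocation. As $v_{ij}\ge\hat v_{ij}/\Lambda$, inequality~\eqref{eq:avg} yields
\[
\Ex[\alg]\ge\frac{\tau/4-n^{-2}}{3\Lambda(1+4\ln n)}.
\]
Since $k=O(\ln n)$, we have $\tau\ge e^{-O(\sqrt{\ln n\ln\ln n})}\min\{1,4^k/n\}\ge n^{-1-o(1)}$. The competitive ratio is thus $\Omega(\tau/\ln^3n)$, as required.
\end{proof}

\medskip
These results determine the order of the optimal regret for all $n$ and $k$, and the exponent of $n$ in the optimal fractional competitive ratio. Two finer questions remain open. We have not found the leading constant of $K(n,\e)$, for which our bounds differ by a factor of up to $2$. We also do not know whether the ratio is bounded away from zero at $k=(1+\delta)\log_4n$ for every fixed $\delta>0$. Theorem~\ref{thm:all} gives $n^{-o(1)}$ there, while Theorem~\ref{thm:alg} gives a constant from $(1+\delta)\ln n$ on.

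\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Let $v$ be the value vector of the item, and let $x$ and $y$ be the shares chosen at $u$ and $w$. Suppose that $u_i^+>w_i^+$ for some $i$. Then $v_i>0$ and $x_i>y_i$. Both share vectors sum to $1$, so some agent $p$ has $y_p>x_p$, and hence $u_p^+\le w_p^+$. In an optimal split, an agent with a positive share has the largest marginal decrease of the potential. Applying this to $x_i>0$ and to $y_p>0$ gives
\[
v_i|\psi'(u_i^+)|\ge v_p|\psi'(u_p^+)|\ge v_p|\psi'(w_p^+)|\ge v_i|\psi'(w_i^+)|.
\]
This contradicts $u_i^+>w_i^+$, because $|\psi'|$ is strictly decreasing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Describe the state of $\Fill(C,S,b,d)$ by the vector of remaining demands. Initially it equals $d$ on $C$ and $0$ elsewhere, and its support is the set of open agents.

Scanning the same item in two states does not increase their $\ell_1$ distance. By the triangle inequality, it suffices to check this when the second state has one extra unit at an agent $i$. The two sets of recipients differ only if $i$ has demand $0$ in the first state and is a recipient in the second. In that case coordinate $i$ becomes equal in the two states, and $i$ displaces at most one other recipient. So the distance stays at most $1$.

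An item scanned in only one of two runs increases the distance by at most $b$. Hence, at every key, the states of $\Fill(C,S,b,d)$ and $\Fill(C',S',b,d)$ are at distance at most
\begin{equation}\label{eq:lip}
d\,|C\triangle C'|+b\,|S\triangle S'|,
\end{equation}
where only the items below that key need to be counted.

Now change the phases of $q\le kL$ items. The \emph{status} of an agent at the start of phase $\ell$ is the index of her class, or the fact that she has none. Let $p_\ell$ be the number of agents whose status differs between the two executions. Then $p_1=0$, and $\sum_a|C_a\triangle C'_a|\le2p_\ell$ over the $(k+1)^{\ell-1}$ classes of phase $\ell$. If an agent has the same status at the start of phase $\ell$ but not at the start of the next, then her final demand differs in the replay or in the narrow run. By~\eqref{eq:lip},
\[
p_{\ell+1}\le p_\ell+2(k+1)p_\ell+2Bq(k+1)^{\ell-1}\le Qp_\ell+2BqQ^{\ell-1}.
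\]
By induction, $p_\ell\le2Bq(\ell-1)Q^{\ell-2}$. Applying~\eqref{eq:lip} once more, the open sets in any replay of a phase $\ell\le L$ differ in at most
\[
kp_\ell+Bq\le(2k+1)BqLQ^{L-2}\le\Delta
\]
agents. In a wide run whose items below the given key are unchanged, they differ in at most $p_\ell\le\Delta$ agents.
\end{proof}

\end{document}
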